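\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde O}

\title{The global uniqueness threshold for positive normalized solutions
of the double-power nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the exponents $p,q>1$ for which
\[
 -\Delta u+\lambda u=u^q-u^p\quad\text{in }\R^d,\qquad 2\le d\le6,
\]
has at most one positive solution of each mass, up to translations.
The main result holds for every $d\ge2$. A single strictly decreasing
$C^1$ curve divides the triangle $1<p<q<1+4/d$, running from the corner
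$(1,1+4/d)$ to the diagonal. On and below the curve, the mass increases
with the frequency. Above it, the mass has one nondegenerate minimum.
For $d\ge2$ such a curve was known only in dimension three, near one point.

For $d\ge7$ and $p>q>(d+2)/(d-2)$ the picture is different. For some $q$,
the initial slope of the mass is positive at one value of $p$ and
negative for all large $p$. Hence the threshold $p_c(q)$ conjectured by
Lewin and Rota Nodari need not exist, even if it is allowed to be infinite.
\end{abstract}

\section{Introduction}
Let $d\ge2$, $p,q>1$ and $a>0$. We ask how many pairs $(\lambda,u)$ solve
\begin{equation}\label{eq:main}
 -\Delta u+\lambda u=u^q-u^p\quad\text{in }\R^d,\qquad u>0,\qquad
 \int_{\R^d}u^2\,dx=a .
\end{equation}
Solutions are classical, lie in $H^1$ and tend to zero at infinity.
Translates are identified. Put $q_c=1+4/d$ and $q_S=(d+2)/(d-2)$, with
$q_S=\infty$ if $d=2$.

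\subsection{The mass curve and its initial slope}
Each frequency carries at most one solution $u_\lambda$, which is radial
and decreasing \cite{FH,LRN}. The count therefore depends only on
\[
 M(\lambda)=\int u_\lambda^2\,dx .
\]
We write $a_0=\int u_0^2\,dx$ when this is finite, and
$D(p,q)=\lim_{\lambda\downarrow0}M'(\lambda)$ for the initial slope.

\subsection{Results and earlier work}
For $p>q$, Lewin and Rota Nodari \cite{LRN} described $M$ at both ends of
the branch. Their conjecture that $M'>0$ when $q\le q_c$ was proved by
Luo \cite{Luo} for $d=3$, and then in all dimensions in \cite{Haj,Mono}.
For $d=3$, $p<q$ and $q_c\le q<q_S$, Luo also proved that $M'<0$.

This leaves the triangle $1<p<q<q_c$, where uniqueness holds for some
exponents and fails for others. If $d=1$, a quadrature shows that the
dividing line is $2p+q=7$ \cite{Hay,KLT}. If $d\ge2$, the work of Fukaya
and Hayashi \cite{FH,FH2} gives a negative slope at small frequencies
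above the curve
\[
 q=\Gamma_0(p)=\frac{16+d^2+6d-d(d+2)p}{d\,(d+2-(d-2)p)} ,
\]
a condition they did not expect to be sharp. For $d=3$, Luo found the
transition point $(p_\dagger,2p_\dagger-1)$ on the line $q=2p-1$, where
$u_0$ is explicit. Here $p_\dagger\approx1.474$. He continued this point
to a short $C^1$ arc and also treated $q$ close to $7/3$
\cite[Theorems~5.1 and~6.1]{Luo}. The rest of the triangle was left open.

Theorem~\ref{thm:curve} settles the whole triangle in every dimension.
The key new fact is that $\partial_pD<0$ and $\partial_qD<0$ at
\emph{every} zero of $D$. Theorem~\ref{thm:plane} deduces the uniqueness
criterion for all $p,q>1$ when $d\le6$.

For $d\ge7$ and $q>q_S$, Lewin and Rota Nodari predicted a single
transition as $p$ increases \cite[Conjecture~2]{LRN}. Hajaiej
\cite{Haj} showed that there is no finite transition for $q$ near $q_S$.
That result is consistent with a threshold $p_c(q)=\infty$.
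Theorem~\ref{thm:high} rules out this weaker form of the prediction too.

\begin{table}[ht]\centering\small
\begin{tabular}{@{}L{.22\linewidth}L{.35\linewidth}L{.35\linewidth}@{}}
\toprule
Range & Previously known & Proved here\\\midrule
$p<q<q_c$, $d\ge2$
& Negative slope for $q>\Gamma_0(p)$ \cite{FH}. A local transition arc
for $d=3$ \cite{Luo}.
& One global decreasing curve, with exact counts on both sides
(Theorem~\ref{thm:curve}).\\
All $p,q$, $2\le d\le6$
& The criterion for $p>q$ \cite{Haj,LRN,Luo,Mono}.
& The complete uniqueness criterion (Theorem~\ref{thm:plane}).\\
$p>q>q_S$, $d\ge7$
& $D<0$ for $q$ near $q_S$ \cite{Haj}.
& $D$ can pass from positive to negative as $p$ grows
(Theorem~\ref{thm:high}).\\\bottomrule
\end{tabular}
\end{table}

We do not obtain a closed formula for the curve. For $p>q>q_c$ we do not
count solutions exactly, and for $d\ge7$, $p>q>q_S$ we do not determine
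the set where uniqueness holds.

Several tools are borrowed. Lemmas~\ref{lem:der} and~\ref{lem:w} adapt
\cite[Section~6]{Luo} to all dimensions. Comparison with combinations of
$u$ and $ru'$ comes from Kwong and McLeod \cite{Kwong,McL}. The radii of
level sets and the monotonicity of $tg'(t)/g(t)$ appear in the uniqueness
proofs of \cite{PS,ST}. The Riccati argument in Lemma~\ref{lem:profile}
is of the kind used in \cite{BGM}. The zero counting uses classical
Chebyshev systems \cite{KS}.

\subsection{Notation and known properties}
Set $n=d-1$, $\alpha=q-1$, $\beta=p-1$ and
\[
 g(t)=t^q-t^p-\lambda t,\qquad G(t)=\int_0^tg,\qquad L=-\Delta-g'(u).
\]
A dot means $r\,d/dr$. The function $w=\partial_\lambda u_\lambda$ and the
two scaling directions satisfy
\begin{equation}\label{eq:basic}
 Lw=-u,\qquad Lu=\beta u^p-\alpha u^q,\qquad L(ru')=2g(u).
\end{equation}
Also $Lu'=-nu'/r^2$. We use the Wronskian
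\[
 [y,z]=r^n(yz'-y'z),\qquad [y,z]'=r^n(zLy-yLz).
\]
A function \emph{has signs} $(+,-)$ if it is first positive and then
negative, and likewise for other patterns.

The following facts hold for $1<p<q<q_S$ and $\lambda\ge0$.
\begin{enumerate}
\item[(K1)] There is a unique centered positive solution in $H^1$, or in
$\dot H^1\cap L^{p+1}$ if $\lambda=0$. It minimizes the action on the
Nehari manifold. If $u_0\in L^2$, which is the case for $p<q_c$, then
$M(0+)=a_0$ \cite[Sections~1--2]{FH}.
\item[(K2)] The operator $L$ has no radial kernel in that space
\cite[Proposition~2.3]{FH2}. By (K1) its Morse index is one. For
$\lambda>0$ the implicit function theorem makes $u$ a $C^1$ function of
$(p,q,\lambda)$ with values in $H^2\cap L^\infty$.
\item[(K3)] If $\lambda>0$, then $-u'/u\to\sqrt\lambda$ at infinity. If
$\lambda=0$, then $r^2u^\beta$ is bounded and
$-ru'/u\to\max\{2/\beta,d-2\}$. This follows from V\'eron's asymptotics
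\cite[Proposition~1.2]{FH} and the convexity of $u$ at large $r$.
\item[(K4)] If $\Gamma_0(p)<q<q_c$, then $M'<0$ for small $\lambda>0$.
Indeed, $v=\frac d2u+ru'$ has $\langle Lv,v\rangle<0$ there
\cite[Theorem~1.12 and its proof]{FH}. Since $\langle Lw,v\rangle=0$,
(K2) forces $-M'/2=\langle Lw,w\rangle>0$.
\end{enumerate}
The function $\Gamma_0$ decreases from $\Gamma_0(1)=q_c$. Its fixed point
is $1+4/(d+\sqrt{2d})\le1+4/(d+2)$.

\section{The transition curve for $1<p<q<q_c$}

\begin{theorem}\label{thm:curve}
Let $d\ge2$. There are $p_*\in(1,q_c)$ and $\Gamma\in C^1([1,p_*))$ with
\[
 \Gamma'<0,\qquad \Gamma(1)=q_c,\qquad \Gamma'(1)=-2/d,\qquad
 \Gamma(p_*-)=p_* ,
\]
such that the following holds for all $1<p<q<q_c$.
\begin{enumerate}
\item If $p<p_*$ and $q\le\Gamma(p)$, then $M'>0$ on $(0,\infty)$.
Problem \eqref{eq:main} has one solution if $a\ge a_0$ and none otherwise.
Moreover $D(p,q)\ge0$, with equality only for $q=\Gamma(p)$.
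\item For all other pairs, $M'$ has a unique zero $\lambda_c>0$, and
$M''(\lambda_c)>0$. With $m=M(\lambda_c)<a_0$, the number of solutions is
$0$ if $a<m$, $1$ if $a=m$ or $a>a_0$, and $2$ if $m<a\le a_0$.
\end{enumerate}
\end{theorem}

For $d=3$ the curve contains the arc of \cite{Luo}, so
$\Gamma(p_\dagger)=2p_\dagger-1$. By \cite{GSS} and (K2), all standing
waves of positive frequency are orbitally stable exactly in case~(1).

We write $M''$, $\partial_pD$ and $\partial_qD$ as values of one linear
functional. In terms of the motion of the level sets of $u$, this
functional has a kernel that does not involve the nonlinearity
explicitly. Its sign is then found by counting zeros.

\subsection{Derivatives of the slope}
For a radial $z$ with $Lz=h(u)$, define
\[
 T(z)=\int_{\R^d}\big[(h'(u)+g''(u)z)\,w^2-2wz\big]\,dx .
\]
The derivatives $z_s=\partial_su$, for $s=\lambda,p,q$, correspond to
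$h(t)=-t$, $-t^p\log t$ and $t^q\log t$. At $\lambda=0$ we use $w=z_\lambda$,
$z_p$, $z_q$ for the regular decaying solutions of the same equations. Let
\[
 \mathcal U=\{(p,q):1\le p<1+4/(d+2),\ p<q<q_S\}.
\]
At $p=1$, the profile $u_0$ is the unique nondegenerate ground state $Q_q$
of $-\Delta Q+Q=Q^q$ \cite{Kwong}.

\begin{lemma}\label{lem:der}
For $\lambda>0$ we have $\partial_sM'=-2T(z_s)$. The initial slope is
$C^1$ on $\mathcal U$, with $D=2\int uw$ and $\partial_sD=-2T(z_s)$ for $s=p,q$.
\end{lemma}
\begin{proof}
For $0<\vartheta<1$,
\[
 L(u^{1-\vartheta})=u^{1-\vartheta}\big[\vartheta\lambda+(\beta+\vartheta)u^\beta
 -(\alpha+\vartheta)u^\alpha+\vartheta(1-\vartheta)(u'/u)^2\big].
\]
Where $u$ is small we therefore have
\begin{equation}\label{eq:barrier}
 g'(u)\le0,\qquad
 L(u^{1-\vartheta})\ge\tfrac\vartheta2(\lambda+u^\beta)u^{1-\vartheta}.
\end{equation}
For $\lambda>0$, comparison gives $|z_s|\le Cu^{1-\vartheta}$. Taking
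$\vartheta<\beta$ shows that $\partial_s[g'(u)]=h'(u)+g''(u)z_s$ is bounded,
locally uniformly in the parameters. For two sets of parameters, Green's
formula gives
\[
 \int u_1w_1-\int u_2w_2=\int(u_1-u_2)(w_1+w_2)
 -\int\big(g_1'(u_1)-g_2'(u_2)\big)w_1w_2 .
\]
Dividing by the increment proves the first assertion.

Now let $(p,q,\lambda)\to(\bar p,\bar q,0)$ with $p>1$, $\lambda>0$ and
$(\bar p,\bar q)\in\mathcal U$. A fixed test function bounds the Nehari
level, and hence $\int(|\nabla u|^2+u^{p+1})$. Since $u$ decreases, it is
uniformly small at infinity. Also $u(0)>1$. Subcritical elliptic
estimates and uniqueness give $u\to u_0$ in $C^2_{\rm loc}$.

Because $\bar p<1+4/(d+2)$, we can fix $\kappa$ and a small $\varepsilon>0$ with
\[
 (\bar p-1)\kappa<2,\qquad (\bar p+1-\varepsilon)\kappa>d+4 .
\]
In particular $(2-\varepsilon)\kappa>d+2$ and $\kappa>2$. Outside a fixed
ball $B_R$ we have $\Delta u\ge\frac12u^{1+2/\kappa}$. Compare $u$ with
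$Cr^{-\kappa}$, and use \eqref{eq:barrier} with $\vartheta=2/\kappa$ and
$\vartheta=\varepsilon$. This gives, for $r\ge R$,
\begin{equation}\label{eq:decay}
 u\le Cr^{-\kappa},\qquad |w|\le Cu^{1-2/\kappa},\qquad
 |z_p|+|z_q|\le Cu^{1-\varepsilon},
\end{equation}
where at first the constant for $z_s$ is proportional to $1+|z_s(R)|$.

If $\sup_{B_R}|z_s|$ were unbounded, dividing by it would produce in the
limit a nonzero regular decaying solution of $Lz=0$. For $\bar p>1$ such a
solution is $O(u)$, since $Lu\ge0$ near infinity. It therefore lies in
the energy space, against (K2). For $\bar p=1$ use the nondegeneracy of
$Q_{\bar q}$. So \eqref{eq:decay} is uniform, and $z_s$ converges locally
to the unique regular decaying solution of the limit equation.

By \eqref{eq:decay}, $uw$ and the integrands of $T(z_p)$ and $T(z_q)$ are
bounded by $Cu^{p+1-\varepsilon-4/\kappa}$. This is at most
$Cr^{-d-\delta}$ for some $\delta>0$. Hence $M'$, $\partial_pM'$ and
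$\partial_qM'$ converge to the stated values, locally uniformly on $\mathcal U$.
\end{proof}

The main step is the following sign rule.

\begin{proposition}\label{prop:sign}
Let $1<p<q<q_S$. If $\lambda>0$ and $M'(\lambda)=0$, then $M''(\lambda)>0$.
If $(p,q)\in\mathcal U$ and $D(p,q)=0$, then $\partial_pD<0$ and $\partial_qD<0$.
\end{proposition}

Until its proof is complete we assume one of these two hypotheses, so
that $\int uw=0$.

All boundary terms at infinity in the proof vanish. For $\lambda>0$ they
decay exponentially. For $\lambda=0$, (K3) gives $r|u'|\asymp u$ and
$g'(u)=O(r^{-2})$. Interior estimates on dyadic annuli then extend
\eqref{eq:decay} to $rz_s'$ and $r^2z_s''$. Each boundary term is thus
$O(r^{d+2-(2-\varepsilon)\kappa})=o(1)$.

\subsection{Inequalities for the profile}
Put
\[
 \Theta=-\frac{ru'}u,\qquad \sigma=-\frac{ru}{u'},\qquad
 \gamma=\frac{g(u)}u,\qquad K=\sigma\gamma .
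\]
Then $ru''=(K-n)u'$ and $K(0)=d$. There is a radius $r_g$ such that
$\gamma$ and $g(u)$ are positive and decreasing on $(0,r_g)$, and negative
beyond $r_g$. The Pohozaev function $\Pi=r^d(u'^2+2G(u))+(d-2)r^nuu'$ satisfies
\begin{equation}\label{eq:poh}
 \Pi'=r^n\big(2dG-(d-2)ug\big),\qquad r^nu^2\Theta'=\Pi+r^d(ug-2G).
\end{equation}

\begin{lemma}\label{lem:profile}
{\rm(a)} If $\Theta'(r)\le0$ at some $r>0$, then $tg(t)<2G(t)$ for $0<t\le u(r)$.

{\rm(b)} Wherever $K\ge\frac23(d+2)$, we have
$\big(r^{(d+2)/3}\dot\Theta/\Theta^2\big)'>0$.
\end{lemma}
\begin{proof}
(a) The function $\Pi$ vanishes at both ends, and $\Pi'$ has signs $(+,-)$
because $p<q<q_S$. So $\Pi>0$, and \eqref{eq:poh} gives the inequality at
$t=u(r)$. It extends to smaller $t$ since
$tg-2G=\frac{\alpha}{q+1}t^{q+1}-\frac{\beta}{p+1}t^{p+1}$.

(b) On $(0,r_g)$ we have $-r^nu'=\int_0^rt^ng(u)\,dt>r^dg(u)/d$. Thus
$k=d-K$ is positive for all $r>0$. The hypothesis reads $k\le(d-4)/3$, so
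we may assume $d\ge5$. Put $e=\dot\Theta/\Theta=\Theta+2-k$.

\emph{Step 1. We show that $\dot k\le2k$.} The positive functions
$\varsigma=\Theta/r^2$ and $\nu=k/r^2$ tend to zero at infinity and solve
\[
 r\varsigma'+d\varsigma-r^2\varsigma^2=\gamma,\qquad
 r\nu'+(d+2)\nu-r^2\nu^2=g'(u).
\]
Differentiation gives
\begin{align*}
 (r^{d+1}u^2\varsigma')'&=r^{d+1}u^2\varsigma\,
   \big[2\varsigma-(\alpha u^\alpha-\beta u^\beta)\big],\\
 (r^{d+1}u'^2\nu')'&=r^{d+1}u'^2
   \big[2\nu^2-\varsigma\,(q\alpha u^\alpha-p\beta u^\beta)\big].
\end{align*}
The positive parts of the two expressions in parentheses are nonincreasing
in $r$. A component of $\{\varsigma'>0\}$ is bounded, so on it the first
bracket would be positive at one point and negative at a later one. This
cannot happen while $\varsigma$ increases. Hence $\varsigma'\le0$. The same
argument now gives $\nu'\le0$, which is the claim.

\emph{Step 2. We show that $e\ge2K/d$ on $(0,r_g)$.} Let
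\[
 \Pi_1=r^du'^2+(d-2)r^nuu'+\tfrac{d-2}d\,r^dug=r^{d-2}u^2\Theta\,(e-2K/d).
\]
Then $\Pi_1'=\frac1d r^d|u'|\,g\,[d+2-(d-2)ug'/g]$. The quotient
\[
 \frac{ug'}g=q+\frac{(q-p)u^{p-q}+\alpha\lambda u^{-\alpha}}
 {1-u^{p-q}-\lambda u^{-\alpha}}
\]
increases on $(0,r_g)$. So the minimum of $\Pi_1$ on $[0,r_g]$ is at an
endpoint, and $\Pi_1(0)=0$. Beyond $r_g$ the function $r^n|u'|$ decreases,
which gives $(d-2)u\le r|u'|$ at $r_g$. Hence $\Pi_1(r_g)\ge0$.

At a point as in (b) we now have $e>1$ and $\dot e\ge\Theta e-2k$. Therefore
\[
 \dot e-e^2+\tfrac{d+2}3e\ge ek+\tfrac{d-4}3e-2k\ge2k(e-1)>0 .
\]
This says that $r^{(d+2)/3}e/\Theta$ has positive derivative.
\end{proof}

\subsection{Zeros of solutions of the linearized equation}
Let $j_0$ be the regular solution of $Lj_0=0$ with $j_0(0)=1$. Since the
Morse index is one, $j_0$ has exactly one zero $\rho$. Near infinity
$g'(u)\le0$ and $Lu\ge0$, so $Lj=0$ has a solution on $(0,\infty)$ with
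$0<j\le Cu$ for large $r$.

The function $j_0$ is eventually monotone, and by (K2) it does not decay.
Thus $j/j_0$ increases to zero on $(\rho,\infty)$. Consequently
$C_0=[j_0,j]$ is a positive constant and $j>0$ on $[\rho,\infty)$. On
$(0,\rho)$ the quotient $j/j_0$ increases from $-\infty$ to $+\infty$. So
$j$ has one zero $\rho_-<\rho$.

For each linear combination $z$ of $u$, $ru'$ and the $z_s$,
\begin{equation}\label{eq:green}
 [j_0,z](r)=-\int_0^rt^nj_0\,Lz\,dt,\qquad
 [j,z](r)=\int_r^\infty t^nj\,Lz\,dt .
\end{equation}
When $Lz$ has isolated zeros, this has the following consequence.
\begin{itemize}
\item[(Z)] Suppose $z(r)=z'(r)=0$ for some $r>0$. If $r\le\rho$, then $Lz$
changes sign in $(0,r)$. If $r\ge\rho$, then $Lz$ changes sign in $(r,\infty)$.
\end{itemize}

\begin{lemma}\label{lem:w}
There is $r_w>\rho$ such that $w>0$ on $[0,r_w)$ and $w<0$ on $(r_w,\infty)$.
\end{lemma}
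\begin{proof}
Letting $r\to0$ in \eqref{eq:green} gives $\int_0^\infty r^njLz=-C_0z(0)$.
For $z=ru'$ we find $\int_0^\infty r^nju\gamma=0$. Also
$2\int_{\rho_-}^\infty r^nju\gamma=[j,ru'](\rho_-)>0$, so $\gamma(\rho_-)>0$.
It follows that $j\,(\gamma-\gamma(\rho_-))<0$ away from $\rho_-$. Hence
$C_0w(0)=\int_0^\infty r^nju>0$.

Next, $[j_0,w]>0$ on $(0,\rho]$, so $w>0$ on $[0,\rho]$. On
$[\rho,\infty)$ the quotient $w/j$ decreases strictly. It changes sign
because $\int uw=0$.
\end{proof}

Put $\Xi=\Theta+2\lambda w/u$ and $v_t=u\,(\Xi-t)$. By \eqref{eq:basic},
\[
 Lv_t=(\alpha t-2)u^q+(2-\beta t)u^p .
\]
This is positive if $2/\alpha\le t\le2/\beta$. As $r$ increases, it can only
change from $-$ to $+$ if $t<2/\alpha$, and only from $+$ to $-$ if $t>2/\beta$.

\begin{lemma}\label{lem:xi}
We have $\Theta(r_w)<2/\alpha$. There is $r_1\in(r_w,\infty]$ such that
$\Xi'>0$ on $(0,r_1)$, and $\Xi'\le0<\Xi$ on $[r_1,\infty)$.
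\end{lemma}
\begin{proof}
Choose $C>0$ so that, for $z=v_{2/\alpha}+Cw$, the function
$Lz=u\,[2(q-p)u^\beta/\alpha-C]$ vanishes at $\rho$. Then $j_0Lz\ge0$, so
$[j_0,z]<0$. This gives $z(\rho)<0$. On $(\rho,\infty)$ the quotient $z/j_0$
decreases to zero, so $z<0$ there as well. Hence $\Xi<2/\alpha$ on
$[\rho,r_w]$. Note that $\Xi(r_w)=\Theta(r_w)$.

Take $t=\Xi(\rho)$. Then $[j_0,v_t](\rho)=0$, so $Lv_t$ changes sign before
$\rho$ and is positive after $\rho$. Thus $[j,v_t](\rho)>0$, that is,
$\Xi'(\rho)>0$.

At a critical point $r$ of $\Xi$, take $t=\Xi(r)$. Then $v_t$ has a double
zero and $Lv_t(r)=-u\,\Xi''(r)$. If $r<\rho$ and $t<2/\alpha$, then (Z) gives
$\Xi''(r)<0$. This is impossible at the last critical point before $\rho$.
So $\Xi'>0$ on $(0,\rho]$.

If $r>\rho$, then (Z) leaves two cases. Either $t<2/\alpha$ and
$\Xi''(r)>0$, or $t>2/\beta$ and $\Xi''(r)<0$. The first critical point
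$r_1$, if there is one, is of the second kind. In particular $r_1>r_w$. By
\eqref{eq:green}, $v_{2/\beta}/j$ increases on $[\rho,\infty)$, so
$\Xi>2/\beta$ on $[r_1,\infty)$. Every critical point there is a strict
maximum, and hence $r_1$ is the only one.
\end{proof}

A variation $z$ of $u$ moves the level sphere of radius $r$ with relative velocity
\[
 b_z=\frac{z}{-ru'} .
\]
In particular $b_u=1/\Theta$.

\begin{lemma}\label{lem:concave}
We have $\Theta'>0$ on $(0,r_1)$. Let $z=w$, or let $\lambda=0$ and
$z\in\{-z_p,-z_q\}$. Then $c_z=b_z'/b_u'$ increases on $(0,r_1)$, starting
from $z(0)/u(0)$. If $y=z-c_z(r_w)u+Cru'$, with $C$ chosen so that
$y(r_w)=0$, then $(y/j)'<0$ on $(r_w,\infty)$.
\end{lemma}
\begin{proof}
On $(0,r_1)$ write $z/u=\Phi(\Xi)$. For $r$ in this interval, subtract the tangent line:
\[
 y_r=z-u\big[\Phi(\Xi(r))+\Phi'(\Xi(r))\,(\Xi-\Xi(r))\big].
\]
This function has a double zero at $r$, and
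\[
 Ly_r=h(u)+A_1(r)u^p+A_2(r)u^q,\qquad h(t)\in\{-t,\ t^p\log t,\ -t^q\log t\}.
\]
By Rolle's theorem, $h(t)+A_1t^p+A_2t^q$ has at most two positive zeros,
counted with multiplicity. It is negative near $t=0$ or near $t=\infty$.
So if $Ly_r$ has two distinct zeros, they are simple and its signs are $(-,+,-)$.

Let $\chi(r)=(Ly_r)(r)=-u\,\Phi''(\Xi)\,\Xi'^2$. By (Z), $Ly_\rho$ vanishes on
each side of $\rho$, so $\chi(\rho)>0$. Suppose $\chi(r)=0$. Then
$A_1'(r)=A_2'(r)=0$, and therefore $\chi'(r)=(Ly_r)'(r)$. If $r>\rho$, then
(Z) makes $r$ the first of two zeros of $Ly_r$, so $\chi'(r)>0$. If $r<\rho$,
it is the second, so $\chi'(r)<0$. Neither is possible at the zero of
$\chi$ nearest to $\rho$ on that side. Hence $\Phi''<0$.

Since $\Theta=\Xi-2\lambda w/u$, and $z=w$ when $\lambda>0$, we have
$d\Theta/d\Xi=1-2\lambda\Phi'$. This is nondecreasing, and it is positive
near $r=0$. So $\Theta'>0$ on $(0,r_1)$. The derivative of $z/u$ with
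respect to $\Theta$ is $\Phi'/(1-2\lambda\Phi')$, which decreases. Therefore
$c_z=z/u-\Theta\,d(z/u)/d\Theta$ increases from $z(0)/u(0)$.

Finally, $y$ is a positive multiple of $y_{r_w}$. By (Z) and $\chi(r_w)>0$,
$Ly$ has signs $(+,-)$ on $(r_w,\infty)$. Since $[j,y]$ vanishes at $r_w$
and at infinity, it is negative in between.
\end{proof}

From now on we write
\[
 b=b_w,\qquad \theta=\dot b,\qquad B=b_j,\qquad \Omega=r^nu'^2 .
\]
The function $\Omega\,(rB)'=[-u',j]$ has derivative $-n\Omega B/r$ and tends
to zero. Hence
\begin{equation}\label{eq:B}
 B>0,\qquad B+\dot B>0\qquad\text{on }[\rho,\infty).
\end{equation}

\begin{lemma}\label{lem:theta}
We have $\theta<0$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
On $(0,r_1)$ we have $b'=c_wb_u'<0$, since $w(0)>0$. Suppose $b'$ has a
first zero $r_2\ge r_1$, and put $\tau=-b(r_2)>0$ and $t_2=u(r_2)$. From
$\Xi=(1+2\lambda b)\Theta$ we get $\Theta'/\Theta=\Xi'/\Xi\le0$ at $r_2$.

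The function $z=w-\tau ru'$ is positive on $(0,r_2)$ and has a double zero at
$r_2$. So $Lz(r_2)\le0$. Here $Lz=H'(u)$ with $H(t)=-t^2/2-2\tau G(t)$. By
Lemma~\ref{lem:profile}(a), $G(t)/t^2$ decreases on $(0,t_2]$, and on this interval
\[
 \frac{2G(t)}{t^2}\ge\frac{2G(t_2)}{t_2^2}>\frac{g(t_2)}{t_2}\ge-\frac1{2\tau}.
\]
Thus $H(u)<0$ for $r\ge r_2$. Now \eqref{eq:green} and \eqref{eq:B} give
the contradiction
\[
 0=\int_{r_2}^\infty r^njH'(u)\,dr
  =r_2^dB(r_2)H(t_2)+\int_{r_2}^\infty(r^dB)'H(u)\,dr<0 .\qedhere
\]
\end{proof}

\subsection{A level set formula for $T$}
Define
\[
 \mu(r)=\int_0^rt^nuw\,dt,\qquad \Lambda=3\theta+(d+2)b,\qquad
 P=r\Omega\,\theta\Lambda+(d+2)\mu .
\]
Lemma~\ref{lem:w} and $\mu(\infty)=0$ give $\mu>0$. The equations for $u$,
$w$ and $j$ yield
\begin{equation}\label{eq:rules}
\begin{gathered}
 (r\Omega)'=(2K-d+2)\Omega,\qquad
 (r\Omega\sigma)'=\big((K+2)\sigma-r^2\big)\Omega,\qquad \mu'=\Omega\sigma b,\\
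 (r\Omega\theta)'=(\sigma-2Kb)\Omega,\qquad (r\Omega\dot B)'=-2KB\,\Omega .
\end{gathered}
\end{equation}
From these we obtain
\begin{align}
 \frac{P'}{2\Omega}
 &=2n\theta^2-K\big(3\theta^2+6b\theta+(d+2)b^2\big)+\sigma\Lambda\label{eq:P1}\\
 &=n\theta^2\Big(2-\frac{3K}{d+2}\Big)
   +\sigma\Lambda\Big(1-\frac{\gamma\Lambda}{d+2}\Big).\label{eq:P2}
\end{align}

\begin{lemma}\label{lem:formula}
Let $z=w$ if $\lambda>0$, and $z\in\{-z_p,-z_q\}$ if $\lambda=0$. With
$c_0=z(0)/u(0)$,
\begin{equation}\label{eq:T}
 T(z)=|\mathbb S^{d-1}|\int_0^\infty(b_z'-c_0b_u')\,P\,dr .
\end{equation}
The function $S(r)=-\int_r^\infty b_u'P\,dt$ is positive for small $r>0$.
\end{lemma}
\begin{proof}
For any $z$ with $Lz=h(u)$, differentiation in $r$ gives
\[
 \Omega\,(h'(u)+g''(u)z)=-\big(\Omega\,(z'/u')'\big)',\qquad
 z'/u'=-(K-d+2)b_z-\dot b_z .
\]
Put $A=\Omega\,(r^2b^2)'=2r\Omega b(b+\theta)$. By \eqref{eq:rules} and \eqref{eq:P1},
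\[
 A'=2\Omega\big(\theta^2+2b\theta-(d-2)b^2+\sigma b\big),\qquad
 (rA')'-(K-d+2)A'=P'-2r^2\Omega b .
\]
So $E=P+(K-d+2)A-rA'$ satisfies $E'=AK'+2r^2\Omega b$. Since
$r^nw^2=r^2\Omega b^2$ and $r^nwz=r^2\Omega bb_z$, these identities combine to
\begin{equation}\label{eq:pointwise}
 r^n\big[(h'(u)+g''(u)z)w^2-2wz\big]
 =b_z'P-\big(r^nw^2(z'/u')'+Eb_z+A\dot b_z\big)' .
\end{equation}
The function $r^2b$ is smooth and even, and $r\Omega b^2=r^{d-2}w^2$. Up to
errors $O(r^d)$ at the origin,
\[
 A=-2w(0)^2r^{d-2},\qquad P=(8-2d)w(0)^2r^{d-2},\qquad E=0 .
\]

For $z=u$ the left side of \eqref{eq:pointwise} is $-2\mu'$. Thus $T(u)=0$ and
\[
 S=Eb_u+A\dot b_u-2\mu=(4+o(1))\,w(0)^2r^{d-2}/\Theta\qquad(r\to0).
\]
To obtain \eqref{eq:T}, integrate \eqref{eq:pointwise} for $z-c_0u$. Its
velocity is smooth and even, so there is no boundary term at the origin.
\end{proof}

\subsection{The sign of $T$}
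We treat the two sides of $r_w$ separately.

\begin{lemma}\label{lem:outer}
There is a function $Y>0$ on $[r_w,\infty)$ such that
\[
 \int_{r_w}^\infty b_y'P\,dr=\int_{r_w}^\infty(y/j)'\,Y\,dr
\]
for every combination $y$ of $u$, $ru'$ and the function $z$ of
Lemma~\ref{lem:formula} with $y(r_w)=0$.
\end{lemma}
\begin{proof}
Write $b_y=B\,y/j$ and integrate by parts. This gives the identity with
$Y=BP+\int_r^\infty B'P$. For large $r$ we have
$r\Omega\dot B=[j,ru']<0$ by \eqref{eq:green}. So the boundary term is at
most $|b_y(r)|\sup_{[r,\infty)}|P|$, which tends to zero.

We claim that
\[
 Y=r\Omega B\,\theta\Lambda+(d+2)\,b\,r\Omega\,(\theta B-b\dot B)
   +\int_r^\infty\Omega\theta^2\big(3\dot B+(d+2)B\big)\,dt .
\]
Indeed, by \eqref{eq:rules} both sides have derivative $BP'$, and both tend
to zero. On $[r_w,\infty)$ we have $b\le0$ and $\theta<0$, so the first term is
positive. The second is nonnegative because
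$r\Omega(\theta B-b\dot B)=[j,w]<0$. The third is positive by \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{lem:inner}
We have $S>0$ on $(0,r_w]$.
\end{lemma}
\begin{proof}
\emph{Step 1. We show that $S(r_w)>0$.} Let $t=\Theta(r_w)<2/\alpha$ and
$y=u\,(\Theta-t)$. The function
\[
 Ly=(\alpha t-2)u^q+(2-\beta t)u^p+2\lambda u
\]
has signs $(+)$ or $(-,+)$ on $(r_w,\infty)$. Also $[j,y](r_w)>0$, since
$\Theta'(r_w)>0$, and $[j,y](\infty)=0$. So $(y/j)'>0$ on this interval. As
$b_y=1-tb_u$, Lemma~\ref{lem:outer} gives $tS(r_w)>0$.

\emph{Step 2. We show that $P'>0$ at each zero of $P$ in $(0,r_w)$.} Put
$F=-r\Omega\theta>0$. Then $F(0)=0$ and $F'=(2\gamma-1/b)\mu'$. On
$(0,\min\{r_g,r_w\})$ the factor $2\gamma-1/b$ decreases, so there
\begin{equation}\label{eq:Fmu}
 F\ge(2\gamma-1/b)\mu,\qquad (\mu/F)'\ge0 .
\end{equation}
At a zero of $P$ we have $\Lambda=(d+2)\mu/F>0$. Since $\Lambda<(d+2)b$,
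this gives $\mu/b<F$. It follows that $\gamma\mu<F$: use \eqref{eq:Fmu} if
$\gamma>0$, the other case being trivial. So the last term in \eqref{eq:P2}
is positive, and $P'>0$ if $K\le\frac23(d+2)$.

If $K>\frac23(d+2)$, use $P/F=(d+2)\mu/F-\Lambda$. We have
$|\theta|=c_w\dot\Theta/\Theta^2$, where $c_w$ is positive and increasing. By
Lemma~\ref{lem:profile}(b), $r^{(d+2)/3}|\theta|$ has positive derivative.
This means $\dot\Lambda=3\dot\theta+(d+2)\theta<0$. Together with
\eqref{eq:Fmu} it gives $(P/F)'>0$.

Thus $P$ changes sign at most once in $(0,r_w)$, from $-$ to $+$. There
$S'=b_u'P$ with $b_u'<0$, so $S$ has no interior local minimum. Since $S$
is positive near $0$ and at $r_w$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
By Lemma~\ref{lem:der}, it suffices to prove $T(z)<0$ for the functions $z$
in Lemma~\ref{lem:formula}. Put $c_1=c_z(r_w)$. Since $c_z$ increases from
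$c_0$ and $S>0$, integration by parts gives
\[
 \int_0^{r_w}(b_z'-c_0b_u')P=\int_0^{r_w}(c_z-c_0)S'
 \le(c_1-c_0)S(r_w)=-(c_1-c_0)\int_{r_w}^\infty b_u'P .
\]
With $y$ as in Lemma~\ref{lem:concave}, formula \eqref{eq:T} and
Lemma~\ref{lem:outer} yield
\[
 \frac{T(z)}{|\mathbb S^{d-1}|}\le\int_{r_w}^\infty(b_z'-c_1b_u')P
 =\int_{r_w}^\infty(y/j)'\,Y<0 .\qedhere
\]
\end{proof}

\subsection{Construction of the curve}
\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $\mathcal T=\{1<p<q<q_c\}$. On $\mathcal T$, the Gagliardo--Nirenberg and
Young inequalities give
\[
 \int|\nabla u|^2+\lambda M\le\int u^{q+1}\le\int|\nabla u|^2+CM^{1+\delta}
\]
with $\delta>0$. So $M\to\infty$ as $\lambda\to\infty$.

Let $\mathcal N\subset\mathcal T$ be the open set of pairs for which $M'$ is
negative somewhere. By Proposition~\ref{prop:sign}, $M'$ crosses zero
upward wherever it vanishes. Hence $M'$ has signs $(-,+)$ for pairs in
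$\mathcal N$, and $M'>0$ for the other pairs. Together with (K1), this gives
the counts in (2) and (1), respectively. It remains to describe $\mathcal N$.

By (K4), $\mathcal N$ contains every pair with $q>\Gamma_0(p)$. In particular
$\mathcal T\setminus\mathcal N\subset\mathcal U$. A pair with $D<0$ belongs to
$\mathcal N$, and a pair with $D>0$ does not. By Proposition~\ref{prop:sign},
a zero of $D$ is a limit of pairs with $D>0$, so it is not in $\mathcal N$ either. Thus
\[
 \mathcal T\setminus\mathcal N=\{(p,q)\in\mathcal T\cap\mathcal U:D\ge0\}.
\]

On each horizontal or vertical segment in $\mathcal T\cap\mathcal U$, the
function $D$ vanishes at most once, and then with negative derivative. At
$p=1$ scaling gives
\begin{equation}\label{eq:p1}
 D(1,q)=\Big(\frac2{q-1}-\frac d2\Big)\int Q_q^2 ,
\end{equation}
which is positive for $q<q_c$. Hence the set of $p>1$ such that $D(p,q)>0$
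for some $q\in(p,q_c)$ is a nonempty interval $(1,p_*)$, with $p_*\le1+4/(d+2)$.

For $1<p<p_*$, the function $D(p,\cdot)$ has exactly one zero
$\Gamma(p)\le\Gamma_0(p)$ in $(p,q_c)$. For $p\ge p_*$ all pairs lie in
$\mathcal N$, since $D$ is positive just below any zero. The implicit function
theorem gives $\Gamma\in C^1$ and $\Gamma'=-\partial_pD/\partial_qD<0$. If
$\Gamma(p_*-)>p_*$, then $(p_*,\Gamma(p_*-))$ would be a point of the open set
$\mathcal N$ and a limit of points outside it. So $\Gamma(p_*-)=p_*$.

By \eqref{eq:p1}, $\Gamma(1+)=q_c$ and $\partial_qD(1,q_c)=-\frac{d^2}8\int Q^2$,
where $Q=Q_{q_c}$. At this corner
$u_\lambda=(1+\lambda)^{d/4}Q(\sqrt{1+\lambda}\,x)$. Since
$L\partial_\lambda^2u=g''(u)w^2-2w$, we have
$T(z)=\partial_\lambda^2\int H(u_\lambda)$ whenever $Lz=H'(u)$. For $z_p$,
\[
 H(t)=\tfrac14t^2-\tfrac12t^2\log t,\qquad
 \int H(u_\lambda)=\mathrm{const}-\tfrac d8\log(1+\lambda)\int Q^2 .
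\]
Therefore $\partial_pD(1,q_c)=-\frac d4\int Q^2$ and $\Gamma'(1+)=-2/d$.
\end{proof}

\section{Uniqueness in the whole exponent plane}

\begin{theorem}\label{thm:plane}
Let $2\le d\le6$ and $p,q>1$. Problem \eqref{eq:main} has two or more
solutions for some $a>0$ if and only if $p>q>q_c$ or $(p,q)$ is as in
Theorem~\ref{thm:curve}(2). For $d\ge7$ the same criterion holds outside
the region $p>q>q_S$.
\end{theorem}
\begin{proof}
A solution is a positive eigenfunction of $-\Delta+u^\beta-u^\alpha$, whose
essential spectrum is $[0,\infty)$. So $\lambda\ge0$. The Nehari and
Pohozaev identities give
\[
 \Big(\frac d{q+1}-\frac{d-2}2\Big)\int|\nabla u|^2
 =\frac{d\alpha\lambda}{2(q+1)}\int u^2+\frac{d(q-p)}{(p+1)(q+1)}\int u^{p+1}.
\]
This excludes solutions if $p<q$ and $q\ge q_S$. It also excludes
$\lambda=0$ if $p>q$ and $q\le q_S$. There is no solution for $p=q$.

Let $p>q$. If $q\le q_c$, then $M'>0$ on the whole branch
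\cite{Haj,Luo,Mono}. If $q>q_c$, and $q\le q_S$ when $d\ge7$, then $M$
decreases near $\lambda=0$ and tends to infinity at the other end
\cite[Theorems~3--4]{LRN}. So $M$ is not injective.

Let $p<q$ and $q_c\le q<q_S$, and suppose $M'(\lambda)=0$ for some $\lambda>0$.
Pairing $L(\frac2\alpha u+ru')=-2\lambda u-\frac{2(q-p)}\alpha u^p$ with $w$ gives
\[
 \frac{2(q-p)}\alpha\int u^pw=\Big(\frac2\alpha-\frac d2\Big)M\le0 .
\]
But $\int u^pw=\int(u^\beta-u(r_w)^\beta)uw>0$ by Lemma~\ref{lem:w}. So $M$
is strictly monotone, up to $\lambda=0$ if $u_0\in L^2$. The remaining pairs
are covered by Theorem~\ref{thm:curve}.
\end{proof}

\section{No threshold in $p$ for $d\ge7$ and $p>q>q_S$}
In this region, Lewin and Rota Nodari conjectured a number $p_c(q)$ such
that $M'$ has signs $(-,+)$ for $p<p_c(q)$ and is positive for $p>p_c(q)$.
The next theorem excludes every value $p_c(q)\in[q,\infty]$.

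\begin{theorem}\label{thm:high}
For every $d\ge7$ there are $p_1>q>q_S$ such that $D(p_1,q)>0$, while
$D(p,q)<0$ for all sufficiently large $p$.
\end{theorem}

As $p\to\infty$ the profile develops a flat core. We show that the slope
of the limit problem vanishes at some $q$, and that the correction of
order $1/p$ is positive.

We use two known results. First, by \cite[Theorem~3 and Appendix~A]{LRN},
the equation $-\Delta u=u^q-u^p$ has a unique positive radial solution with
$u=O(r^{2-d})$. It is decreasing, smaller than one and radially
nondegenerate. The slope is $D=-2\langle u,L^{-1}u\rangle=2\int uw$, where
$w\in\dot H^1_{\rm rad}$ solves $Lw=-u$. Second, by \cite[Theorem~6.3]{Haj},
there is $\varepsilon_d>0$ such that
\begin{equation}\label{eq:strip}
 D(p,q)<0\qquad\text{for }q_S<q<q_S+\varepsilon_d\text{ and all }p>q .
\end{equation}
Nondegeneracy and the implicit function theorem make $u$ continuous in $q$
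for the norm $\sup\,(1+r)^{d-2}|u|$. Then $L:\dot H^1\to\dot H^{-1}$ and
$u\in\dot H^{-1}$ are continuous in $q$, and so is $D$.

\subsection{The limit problem}
The Volterra equation at infinity gives a solution of $-\Delta U=U^q$ with
$r^{d-2}U$ tending to a positive constant. It is unique up to scaling.
Continue it inward while $U'<0$, and define $\Theta$ and $\Pi$ for $U$ as before.
Since $r^n|U'|$ increases, $\Theta\le d-2$. Since $q>q_S$, \eqref{eq:poh} shows
that $\Pi$ is decreasing and positive.

If $U'<0$ on $(0,\infty)$, then $r^n|U'|\ge r^dU^q/d$, so $r^2U^\alpha$ is
bounded. This gives $\Pi(0+)=0$, a contradiction. So $U'$ has a last zero
$R>0$. We scale so that $U(R)=1$.

Let $L_U=-\Delta-qU^\alpha$. Its decaying solutions are the multiples of
$J=U+\frac\alpha2rU'$, and $J(R)=1$. Let $W=O(r^{4-d})$ solve $L_UW=-U$ with
$W(R)=0$, and put
\[
 D_\infty(q)=\int_R^\infty r^nUW\,dr .
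\]
This is continuous in $q$, because the zero of $U'$ is simple. Integrating
$[J,W]'$ gives
\begin{equation}\label{eq:I}
 I:=R^nW'(R)=-\int_R^\infty r^nUJ\,dr
 =\frac\alpha4R^d+\Big(\frac{d\alpha}4-1\Big)\int_R^\infty r^nU^2\,dr>\frac{R^d}d .
\end{equation}

\begin{lemma}\label{lem:largeq}
We have $D_\infty(q)>0$ for all large $q$.
\end{lemma}
\begin{proof}
For $r\ge1$ define $V$, $k$ and $\xi$ by $V(r)=U(Rr)$, $k=-r^nV'$ and
$W(Rr)=-R^2\xi V'$. Then $k'=R^2r^nV^q$, so $k$ is an increasing concave
function of $r^d$ with $k(1)=0$. Moreover
\begin{equation}\label{eq:xi}
 (k^2r^{-n}\xi')'+nk^2r^{-n-2}\xi=kV,\qquad D_\infty=R^{d+2}\int_1^\infty kV\xi\,dr .
\end{equation}

\emph{Step 1. We find the limit of $V$ as $q\to\infty$.} Integrating $\Pi'$ gives
\begin{equation}\label{eq:R}
 \frac{2R^2}{q+1}=\Big(d-2-\frac{2d}{q+1}\Big)\int_1^\infty r^nV'^2\,dr .
\end{equation}
The integral is at least $d-2$, so $R^2\ge cq$. With $Z=R^2r^2V^\alpha$ we have
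$\dot\Theta=Z-\Theta(d-2-\Theta)$ and $\dot Z=(2-\alpha\Theta)Z$. The inequality
$\Pi>0$ then gives
\[
 \dot\Theta\ge\frac\alpha{q+1}Z\ge\frac\alpha2\,\Theta(d-2-\Theta).
\]
By the first bound, $\Theta$ reaches $2/\alpha$ at $r=1+O(q^{-2})$. By the
second, $d-2-\Theta\le C\min\{1,qr^{-2q}\}$. Hence $r^{d-2}V\to1$ uniformly.
Since $k=\Theta r^{d-2}V$, the limit $k_\infty=k(\infty)$ satisfies
\begin{equation}\label{eq:k}
 k_\infty\to d-2,\qquad 0\le k_\infty-k\le C\min\{1,qr^{-2q}\}.
\end{equation}
Now \eqref{eq:R} gives $R^2/q\to(d-2)^2/2$, and \eqref{eq:I} gives
$\xi(1)=IR^{-d-2}\to1/((d-2)(d-4))$.

\emph{Step 2. We find the limit of $\xi$.} Concavity gives $(r-1)/k\le Cr$.
Integrating \eqref{eq:xi} from $1$ therefore yields
$|\xi'|\le Cr^d+nr^n\int_1^rt^{-n-2}|\xi|\,dt$. By Gronwall's inequality,
$|\xi|+|\xi'|\le Cr^C$ uniformly in $q$. Passing to the limit in the
integrated equation shows that, locally uniformly,
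\[
 \xi\to\xi_0=\frac{r(3-r^2)}{2(d-2)(d-4)} .
\]
Note that $\xi_0'(1)=0$. The function $\xi_0$ solves \eqref{eq:xi} with $k$
and $V$ replaced by $k_\infty$ and $V_0=k_\infty r^{2-d}/(d-2)$.

\emph{Step 3. We compute the integral.} Testing each of the two equations
with the other solution gives
\[
 \int kV\xi=\int k_\infty V_0\xi_0+\int(kV-k_\infty V_0)(\xi+\xi_0)
 +\int(k^2-k_\infty^2)r^{-n}\Big(\xi'\xi_0'-\frac{n\xi\xi_0}{r^2}\Big).
\]
Put $\delta=\int_1^\infty(k_\infty-k)\,dr$. Then $\delta\to0$, and $\delta\ge c/q$
because $k'\le Cq$. By \eqref{eq:k}, the probability measures
$\delta^{-1}(k_\infty-k)\,dr$ concentrate at $r=1$ and have bounded moments.
By Fubini's theorem, the difference $V_0-V=\int_r^\infty(k_\infty-k)t^{-n}dt$
contributes $o(\delta)$. Hence
\[
 \int kV\xi=\frac{k_\infty^2\,(d-7)}{(d-2)^2(d-4)^2(d-6)}
 +\xi_0(1)\int(k_\infty-k)\big[n\xi_0(1)(k_\infty+k)-2\big]+o(\delta).
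\]
This proves the lemma for $d\ge8$. For $d=7$ we have $\xi_0(1)=1/15$ and
$k_\infty\to5$, so the bracket is $2k/5+o(1)$. By concavity, the length of
$\{k\le1\}$ is at most $C$ times that of $\{1\le k\le2\}$. Thus
$\int k(k_\infty-k)\ge c\delta$, and the sum is again positive.
\end{proof}

\subsection{The correction of order $1/p$}

\begin{lemma}\label{lem:expand}
Fix $q>q_S$. There are numbers $\tau=\tau(p)\to1$ such that, as $p\to\infty$,
\[
 \int_0^\infty r^nuw\,dr=\tau^{d+2-4/\alpha}D_\infty(q)+\frac{2I-R^d/d+o(1)}p .
\]
\end{lemma}
\begin{proof}
Put $\varepsilon=p^{-1/2}$, and let $\tO$ denote a bound up to a power of
$\log p$. The Pohozaev identity gives $\int u^{p+1}\ge c\int u^{q+1}$, so
$u(0)^{p-q}\ge c$. Define $r_0$ by $u(r_0)^{p-q}=p^{-3}$, and put
$\eta=1-u(r_0)\sim3p^{-1}\log p$. We have
\begin{equation}\label{eq:energy}
 \tfrac12u'(r)^2=\int_{u(r)}^{u(0)}g(t)\,dt-n\int_0^r\frac{u'^2}t\,dt .
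\end{equation}
In particular $u'^2\le2\eta$ on $[0,r_0]$.

\emph{Step 1. We describe $u$ and $w$ outside $r_0$.} Choose $\tau$ so that
$\hat u(r)=\tau^{2/\alpha}u(\tau r)$ and $U$ have the same coefficient of
$r^{2-d}$. For $r\ge r_0/\tau$ we have $-\Delta\hat u=(1+O(p^{-3}))\hat u^q$. Extend
$U$ to a fixed $R'<R$ with $U,U'>0$ on $[R',R)$. The Volterra equation at
infinity and Gronwall's inequality give
\[
 |\hat u-U|+r|\hat u'-U'|\le Cp^{-3}r^{2-d}\qquad(r\ge\max\{r_0/\tau,R'\}).
\]
Since $\hat u'<0$, we have $r_0/\tau>R'$. The scale invariant quotient
$u'^2/u^{q+1}$ is $O(\eta)$ at $r_0$. For $U$ this quotient vanishes only at
$R$, to second order, and tends to infinity with $r$. Hence
$r_0/\tau=R+O(\sqrt\eta)$. Evaluating $\hat u$ there gives $\tau=1+O(\eta)$.

Let $U_p$, $J_p$, $W_p$ be the functions $U$, $J$, $\tau^2W$, evaluated at
$r/\tau$ and multiplied by $\tau^{-2/\alpha}$. On $r\ge r_0$ the potentials of
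$L$ and $L_{U_p}$ differ by $O(p^{-2}r^{-4})$. Solving the linear equations
from infinity gives, for some number $A$,
\begin{equation}\label{eq:wext}
 w=W_p+AJ_p+O\big((1+|A|)p^{-2}r^{4-d}\big)\qquad(r\ge r_0),
\end{equation}
with the same bound for the first derivative.

\emph{Step 2. We describe them inside $r_0$.} The function $1-t^{p-q}$ is
concave, so $\Delta(1-u)=g(u)\ge c(1-u)/\eta$ in $B_{r_0}$. Comparison gives
$1-u\le Ce^{-c(r_0-r)/\sqrt\eta}$. With $\ell=\sqrt\eta\,\log^2p=\tO(\varepsilon)$,
the quantities $1-u$, $g(u)$ and $u'/r$ are $O(p^{-5})$ on $[0,r_0-\ell]$.

Put $x=r_0-\tau R=\tO(\varepsilon)$. Since $U''(R)=-1$, Step~1 gives
$u'(r_0)=-x+\tO(\varepsilon^2)$. Then \eqref{eq:energy} yields
\begin{equation}\label{eq:x}
 \tfrac12x^2=\eta-1/p+\tO(\varepsilon^3),\qquad x\ge\varepsilon .
\end{equation}

Write $w=-\zeta ru'+v$, with $\zeta$ chosen so that $v(r_0)=0$. Then
$Lv=-u+2\zeta g(u)$. On $B_{r_0}$ the function $\phi=u-1+2\eta$ lies in
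$[\eta,2\eta]$ and satisfies
\[
 L\phi=u^q-qu^\alpha\phi+u^\beta(p\phi-u)\ge\tfrac12 .
\]
The maximum principle gives $|v|\le C(1+|\zeta|)\eta$ there.

\emph{Step 3. We match at $r_0$.} From the inside,
\[
 [w,u'](r_0)=\int_0^{r_0}r^n|u'|\,(u-nw/r^2)\,dr
 =r_0^n\eta+\tO\big((1+|\zeta|)\varepsilon^3\big).
\]
The same identity on $(\tau R,r_0)$ gives
$[W_p,U_p'](r_0)=\frac12r_0^nx^2+\tO(\varepsilon^3)$. Also
$[J_p,U_p'](r_0)=-r_0^n+o(1)$. By \eqref{eq:wext} and \eqref{eq:x},
\[
 (1+o(1))A=-\frac1p+\tO\big((1+|\zeta|)\varepsilon^3\big),\qquad
 \zeta=\frac{w(r_0)}{r_0|u'(r_0)|}=\frac I{R^d}+\tO(\varepsilon)+O\Big(\frac{|A|}\varepsilon\Big).
\]
Therefore $pA\to-1$ and $\zeta=I/R^d+\tO(\varepsilon)$. It follows that
$v'(r_0)\to W'(R)-I/R^n=0$.

\emph{Step 4. We add the contributions.} Green's formula gives
\[
 \int_0^{r_0}r^nv\,Lu=\int_0^{r_0}r^nu\,Lv+r_0^nu(r_0)v'(r_0)\longrightarrow-R^d/d .
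\]
The difference $Lu-pu$ is $O(1)$ on $[0,r_0-\ell]$ and $O(p)$ on
$[r_0-\ell,r_0]$. Since $p\eta\ell\to0$, we get $p\int_0^{r_0}r^nuv\to-R^d/d$. Thus
\begin{align*}
 \int_0^{r_0}r^nuw&=I\eta-\frac{R^d}{dp}+o(1/p),\\
 \int_{r_0}^\infty r^nuw&=\tau^{d+2-4/\alpha}D_\infty-\tfrac12Ix^2-AI+o(1/p).
\end{align*}
The second line uses \eqref{eq:I} and \eqref{eq:wext}. Add the two lines and
apply \eqref{eq:x}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemma~\ref{lem:expand} and \eqref{eq:I}, for all large $p$ we have
$D(p,q)>0$ if $D_\infty(q)\ge0$, and $D(p,q)<0$ if $D_\infty(q)<0$. So
\eqref{eq:strip} gives $D_\infty<0$ near $q_S$. By Lemma~\ref{lem:largeq},
$D_\infty$ has a first zero $q_0>q_S$.

Choose $p_1>q_0$ with $D(p_1,q_0)>0$. By continuity, $D(p_1,q)>0$ for some
$q\in(q_S,q_0)$. For this $q$ we have $D_\infty(q)<0$, and hence $D(p,q)<0$
for all large $p$.
\end{proof}

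\end{document}
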